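# Monochromatic finite sums in large torsion groups with infinitely many colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$-adequate patterns modulo $m$ exist for all $n\ge1$ and $m\ge2$. This solves a problem of Fernández-Bretón and Lee. As a consequence, their $\kappa\times2$ finite sums theorem extends to $\kappa\times n$, for every finite $n$, in every abelian group with more than $\beth_\omega(\kappa)$ torsion elements. We also prove in ZFC that $\beth_\omega(\kappa)$ cannot be replaced by a smaller cardinal, even for Boolean groups.

## 1. Introduction

Let $G$ be an abelian group and $\kappa$ an infinite cardinal. Write $G\to(n)_\kappa$ if every colouring of $G$ with $\kappa$ colours admits $n$ distinct elements whose nonempty subset sums all have the same colour. Write $G\to(\kappa\times n)_\kappa$ for the stronger statement that there are always distinct elements $g_{\xi,i}$ ($\xi<\kappa$, $1\le i\le n$) such that all sums
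$$g_{\xi_1,i_1}+\dots+g_{\xi_k,i_k}\qquad(k\ge1,\ i_1<\dots<i_k,\ \xi_1,\dots,\xi_k<\kappa)$$
have the same colour. Let $G_{\rm tor}$ be the torsion subgroup, and let $G[p]=\{g:pg=0\}$.

### Previous results

Komjáth [K] proved that $G\to(\kappa\times n)_\kappa$ for all sufficiently large Boolean groups. Size $\beth_\omega(\kappa)$ suffices for all $n$ at once.

Fernández-Bretón and Lee [FL] proved that $G\to(\kappa\times2)_\kappa$ for every abelian group of size greater than $2^\kappa$, and that size $2^\kappa$ does not suffice. Using an observation of Leader and of Sahasrabudhe, they showed that $G\not\to(3)_\kappa$ when $|G_{\rm tor}|\le\kappa$.

For groups with large torsion they reduced the question to a finite problem. An *$n$-adequate pattern modulo $m$* is a list of $n$ vectors in some $(\mathbb Z/m\mathbb Z)^L$ whose nonempty subset sums all have the same nonempty sequence of nonzero entries. For prime moduli, such patterns were known for $n\le2$, for $m=2$, and for $(n,m)=(3,3)$. The last case is a computer example of Cox reported in [FL]. The remaining cases were left open there.

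Later work treats sums of consecutive terms [CF] and sumsets $X+X$ [FSV, LW]. I know of no further progress on adequate patterns.

### New results

**Theorem 1.** For all $n\ge1$ and $m\ge2$ there is an $n$-adequate pattern modulo $m$.

**Theorem 2.** Let $G$ be an abelian group and $\kappa$ an infinite cardinal.

(a) For every $n$ and every prime $p$ there is a finite $r$, depending only on $n$ and $p$, such that $|G[p]|>\beth_r(\kappa)$ implies $G\to(\kappa\times n)_\kappa$.

(b) If $r<\omega$ and $|G_{\rm tor}|\le\beth_{r+1}(\kappa)$, then $G\not\to(n)_\kappa$ for every $n>\max(2,64^r)$.

**Corollary 3.** If $|G_{\rm tor}|>\beth_\omega(\kappa)$, then $G\to(\kappa\times n)_\kappa$ for all $n$. If $|G_{\rm tor}|<\beth_\omega(\kappa)$, then $G\not\to(n)_\kappa$ for some $n$. For an abelian $p$-group $G$,
$$\forall n\ \ G\to(\kappa\times n)_\kappa\iff \forall n\ \ G\to(n)_\kappa\iff |G|\ge\beth_\omega(\kappa).$$

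The corollary follows from Theorem 2 because the $p$-primary part of $G_{\rm tor}$ has size at most $\max(|G[p]|,\aleph_0)$. Theorem 2 thus decides whether $G\to(n)_\kappa$ holds for all $n$, except in one boundary case: $|G_{\rm tor}|=\beth_\omega(\kappa)$ while every $G[p]$ is smaller. We do not estimate the number $r$ in (a).

Sections 2–6 prove Theorem 1 and are self-contained. Section 7 proves Theorem 2, using the Erdős–Rado theorem and a theorem of Chernikov and Shelah.

## 2. A theorem on words

Fix a prime $p$ and put $\mathbb F=\mathbb F_p$. A *letter* is a nonzero element of $\mathbb F$, and a *word* is a finite sequence of letters. Words are multiplied by concatenation, so $1^k$ is the word consisting of $k$ ones. In a concatenation, $0\in\mathbb F$ stands for the empty word. A *factor* is a block of consecutive letters.

For a letter $c$, the word $c\cdot w$ is obtained by multiplying every letter of $w$ by $c$. For a nonempty word $U$, the word $w\otimes U$ is obtained by replacing every letter $c$ of $w$ by $c\cdot U$. The operation $\otimes$ is associative.

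Let $I$ be a finite set, whose elements we call *heads*. A *tuple* is a family of words $w=(w_v)_{v\in I}$, and we say that $v$ *reads* $w_v$. When we describe a tuple, heads that are not mentioned read the empty word. All operations on words apply to tuples coordinatewise. The length vector of $w$ is $|w|\in\mathbb Z^I$.

A tuple is *framed* if its entries are nonempty, have a common first letter, and have a common last letter. For an open convex cone $C\subseteq(0,\infty)^I$, let $\operatorname{Fr}(C)$ be the set of all framed tuples $w$ with $|w|\in C$.

A *system* is a set of tuples that contains the empty tuple and is closed under concatenation and under the maps $w\mapsto c\cdot w$. If $M$ is a system and $U$ is a nonempty word, then
$$M^U=\{w:w\otimes U\in M\}$$
is a system. We say that $M$ *simulates* a set $\mathcal T$ of tuples if every finite subset of $\mathcal T$ lies in some $M^U$. In that case $M$ also simulates the system generated by $\mathcal T$. Simulation is transitive, by associativity of $\otimes$.

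Let $S_n$ be the set of nonempty subsets of $[n]$. For $\phi\in\mathbb F^n$ put $\phi(A)=\sum_{i\in A}\phi_i$, and call the tuple $(\phi(A))_{A\in S_n}$ a *column*. Let $M_n$ be the system generated by the columns. Thus $w\in M_n$ exactly when there are vectors $\mathbf x_1,\dots,\mathbf x_n$ in some $\mathbb F^L$ such that each $w_A$ is the sequence of nonzero entries of $\sum_{i\in A}\mathbf x_i$.

Write $\mathbf 1$ for the all-ones vector and $\delta_v$ for a real unit vector. Put $\Delta_1=(0,\infty)$ and
$$\Delta_n=\Big\{\sum_{v\in S_n}\lambda_v(\mathbf 1-\delta_v):\ \text{all }\lambda_v>0\Big\}\qquad(n\ge2).$$
This is an open cone containing $\mathbf 1$.

**Theorem 4.** For every $n$, the system $M_n$ simulates $\operatorname{Fr}(\Delta_n)$.

Applied to the tuple in which every head reads the single letter $1$, this gives an $n$-adequate pattern modulo $p$. Theorem 1 follows, since $\mathbb Z/p\mathbb Z$ embeds in $\mathbb Z/m\mathbb Z$ when $p\mid m$.

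We prove Theorem 4 by induction on $n$, using a general lemma from Section 3. The induction step has three parts.

1. Section 4 makes the new head $\{n\}$ advance through a periodic word while all the other heads stay together.
2. Section 5 makes all heads read arbitrary framed words, with lengths in some possibly narrow cone.
3. Section 6 widens that cone to $\Delta_n$.

## 3. A scheduling lemma

Fix a generator $\gamma$ of $\mathbb F^*$. A *run from $a$ to $b$* is a word $(a,\gamma a,\dots,\gamma^{\ell-1}a)$ with $\ell\ge0$ and $\gamma^\ell a=b$. We write $[a\to b]$ for such a run, of unspecified length. A product $[a\to b][b\to c]$ is a run from $a$ to $c$. The runs from $1$ to $1$ are the powers of
$$u=(1,\gamma,\dots,\gamma^{p-2}).$$

Let $M$ be a system on $I$.

* A *turn from $a$ to $b$* is a tuple whose entries are all runs from $a$ to $b$, possibly of different lengths.
* A *drift* of $M$ is a vector $k\in\mathbb Z_{\ge0}^I$ with $(u^{k_v})_v\in M$. Let $C(M)$ be the interior of the convex cone generated by the drifts.
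* $M$ is *regular* if it contains a turn from any letter to any letter, and its drifts generate the group $\mathbb Z^I$. In that case $C(M)\neq\emptyset$.
* A set $J\subseteq I$ is *jumpable* if, for all letters $a,b$, there is a tuple in $M$ in which the heads in $J$ read words $[1\to a][b\to1]$ and all other heads read powers of $u$. Such a tuple is a *jump of type $(a,b)$*. A head $v$ is jumpable if $\{v\}$ is.

Define
$$\widehat M=\{w: w\otimes u^K\in M\text{ for all sufficiently large }K\}.$$
This is a system, and $M$ simulates it.

Given a tuple $w$ and a point $t\in\mathbb R^I$, say that $v$ is *at a junction of type $(a,b)$* if $t(v)$ is an integer $j$ with $0<j<|w_v|$, and letters $j$ and $j+1$ of $w_v$ are $a$ and $b$. A *schedule* for $w$ is a polygonal path from $0$ to $|w|$ such that:

* its edge vectors lie in $C(M)$;
* at every point of the path, the heads that are at junctions can be partitioned into jumpable sets, on each of which the type of junction is constant.

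**Lemma 5.** If $M$ is regular, then every framed tuple that has a schedule lies in $\widehat M$. In particular, if every head is jumpable, then $\operatorname{Fr}(C(M))\subseteq\widehat M$.

*Proof.* We use a standard fact about semigroups: if $t\in C(M)$, then for large $K$ every integer vector $k=Kt+O(1)$ is a drift. To see this, choose finitely many drifts $d_j$ generating $\mathbb Z^I$. Since $t-\varepsilon\sum d_j\in C(M)$ for small $\varepsilon>0$, we can enlarge the list so that $t=\sum\lambda_jd_j$ with all $\lambda_j>0$. The bounded vector $k-\sum\lfloor K\lambda_j\rfloor d_j$ is a combination of the $d_j$ with bounded integer coefficients. So for large $K$ the vector $k$ is a sum of drifts, and hence a drift.

Let $w$ be framed and have a schedule. Every coordinate increases strictly along the schedule. List in order, as $0=t_0,t_1,\dots,t_s=|w|$, its vertices and the finitely many points at which some head is at a junction.

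Let $e_0\in M$ be a turn from the first letter of $w$ to $1$. Let $e_s\in M$ be a turn from $1$ to the last letter of $w$. For $0<i<s$, let $e_i\in M$ be a product of jumps of the appropriate types, one for each part of the partition at $t_i$. In $e_i$, a head that is at a junction of type $(a,b)$ reads a word $[1\to a][b\to1]$, and every other head reads a power of $u$.

The word $w_v\otimes u^K$ is a product of blocks $(a\cdot u)^K$, each a run from $a$ to $a$. For large $K$ we can mark disjoint occurrences in it of the $v$-entries of $e_0,\dots,e_s$, as follows.

* The entry of $e_0$ is a prefix, and the entry of $e_s$ is a suffix.
* If $v$ is at a junction at $t_i$, the entry of $e_i$ lies across the corresponding boundary between blocks.
* Otherwise $t_i(v)$ is not an integer. We place the entry of $e_i$ inside a block, starting at a letter $1$ within distance $p$ of position $K(p-1)t_i(v)$.

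Every boundary between blocks has been accounted for. Hence the gap between marked occurrences $i-1$ and $i$ is a run from $1$ to $1$, say $u^{k_i(v)}$, where $k_i=K(t_i-t_{i-1})+O(1)$. For large $K$ every $k_i$ is a drift, so $w\otimes u^K\in M$.

If every head is jumpable and $|w|\in C(M)$, then the straight segment is a schedule. ∎

## 4. Moving the new head

Theorem 4 is trivial for $n=1$, since $M_1$ contains every word. From now on let $n\ge2$, and assume the theorem for $n-1$. Name the heads in $S_n$ by
$$z=\{n\},\qquad x_A=A,\qquad y_A=A\cup\{n\}\qquad(A\in S_{n-1}).$$
For $T\subseteq[n]$, let $O(T)$ be the set of heads that meet $T$. Put $S'=S_n\setminus\{z\}=O([n-1])$.

Let $M_*$ be the system generated by the following tuples.

* **(G1)** The columns.
* **(G2)** For $\emptyset\ne T\subsetneq[n]$ and any word $w$: all heads in $O(T)$ read $w$.
* **(G3)** For $(r_A)_A\in\operatorname{Fr}(\Delta_{n-1})$: for each $A$, both $x_A$ and $y_A$ read $r_A$.

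*The system $M_n$ simulates $M_*$.* Indeed, take finitely many generators. By induction, choose $U$ such that $M_{n-1}^U$ contains the tuples $(r_A)_A$ involved and the tuple $(1)_A$. Columns lie in every $M_n^U$. For (G3), take $\mathbf x_n=0$. For (G2), we have $n-1$ vectors whose nonempty subset sums all have the word $U$. Assign $|T|$ of them to the indices in $T$, and zero to the other indices. This gives (G2) for the word $1$, and hence for every word.

Note also that $w\in M_*$ implies $w\otimes U\in M_*$, as one checks on the generators.

Put $N=p^n$. Call a word *balanced* if the number of occurrences of each letter is divisible by $N$.

**Lemma 6.** There are nonempty balanced words $\alpha,\beta$ with the following property. For every nonempty word $\mu$ there is an integer $R$ such that, for every balanced word $W$, the system $M_*$ contains a tuple in which

* $z$ reads $\alpha W\beta$;
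* for each $A$, the heads $x_A$ and $y_A$ read the same word $h_A$;
* every factor of length $R$ of every $h_A$ has $\mu$ as a factor.

*Proof.* We build the tuple from left to right.

**Queues.** At each stage, one of $x_A,y_A$ will have read what the other has read, followed by a word $Q_A$. We call $Q_A$ *queue $A$*. It is *positive* if $y_A$ is ahead and *negative* if $x_A$ is ahead. If both heads now read the same prefix of $Q_AQ_AQ_A\cdots$, the queue is rotated. We therefore regard queues as cyclic words.

**Edits.** An *edit* is specified by $\phi\in\mathbb F^{n-1}$, a letter $c$, and a *context* $(d,e)$ of two letters. In every positive queue $A$ it makes one replacement
$$d\ \ \phi(A)\ \ e\quad\longmapsto\quad d\ \ (\phi(A)+c)\ \ e,$$
at an occurrence of our choice. In every negative queue it makes the reverse replacement. Since $0$ is the empty word, a replacement may be an insertion or a deletion. During the edit, $z$ reads $c$.

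An edit can be carried out in $M_*$ whenever the required occurrences exist and all nonempty queues begin with the same letter. Let $\Lambda$ bound the queue lengths. Fix an integer $t=t(\Lambda)>2\Lambda$ with $[t,t+\Lambda]^{S_{n-1}}\subseteq\Delta_{n-1}$. Let $r_A$ be a prefix of $Q_AQ_A\cdots$ that ends at the chosen letter $d$ and has length in $[t,t+\Lambda]$. The tuple $(r_A)_A$ is framed. Append the corresponding tuple (G3), and then the column of $(\phi,c)\in\mathbb F^n$. This makes the replacements. Afterwards all queues begin with $e$, so another edit can follow. During the edit, $x_A$ reads at least two full rotations of its queue.

We allow one extra case. If $d=e=1$, $\phi(A)=1$ and $c=-1$, then queue $A$ may be any word consisting of ones, even the empty word. We then take $r_A=1^t$. The edit lowers the signed length of this queue by one, and the queue may pass from positive to negative.

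**Banks.** A *cell* is a word $d\,a\,e$, where $d,e$ are letters and $a\in\mathbb F$ is its *content*. Let $V$ be a concatenation of $p$ copies of each cell, and put
$$\alpha=(1V1)^N.$$
Divide the cells of $\alpha$ into $p$ *banks*, indexed by $\mathbb F$, each containing $N$ copies of every cell.

$(*)$ *Consider $N$ edits, not necessarily consecutive, with the same $c,d,e$. Suppose they form $p$ successive rounds, in each of which $\phi(B)$ takes every value in $\mathbb F$ exactly $p^{n-2}$ times. Then one bank of queue $B$, reserved for these edits, can supply all their occurrences and end in its original state.*

To prove $(*)$, select $p^{n-2}$ cells of each content with context $(d,e)$. In each round use every selected cell once. This adds $c$ to every content if the queue is positive, and $-c$ if it is negative. The contents stay equidistributed, and after $p$ rounds they are restored.

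**Batches.** A *batch on $A$ with parameters $(a,c)$* consists of $N$ edits with letter $c$ and a fixed context, in which $\phi$ runs $p^2$ times through the $p^{n-2}$ solutions of $\phi(A)=a$. For $B\ne A$ the linear forms $\phi(A)$ and $\phi(B)$ are independent. By $(*)$, every other queue can serve the batch from bank $0$. The net effect of a batch is therefore to make the same replacement at $N$ places in queue $A$, and to leave the other queues unchanged.

**The beginning.** Using columns, let $z$ and all the $y_A$ read $\alpha$. Every queue is now positive and equal to $\alpha$.

**The end.** Suppose that every queue is positive and cyclically equal to $\alpha$. Treat the queues one at a time, in three steps.

1. Delete the letters of $V$ one by one from all $N$ copies of $1V1$. A letter $b$ is deleted by a batch with parameters $(b,-b)$. The queue becomes $1^{2N}$.
2. Apply four batches with parameters $(1,-1)$ and context $(1,1)$, using the extra case. The queue is now negative and equal to $1^{2N}=(11)^N$.
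3. Insert the letters of $V$ one by one into all $N$ copies of $11$. Since the queue is negative, a batch with parameters $(b,-b)$ inserts $b$.

Now all queues are negative and cyclically equal to $\alpha$. Rotate them all to $\alpha$ by one tuple (G3); its entries end in the common letter $1$. Then let $z$ and all the $y_A$ read $\alpha$. All queues are now empty. During this ending $z$ reads a fixed balanced word, which we call $\beta$.

**The middle.** It remains to let $z$ read $W$, starting and finishing with all queues positive and cyclically equal to $\alpha$.

For each letter $c$ we define a sequence $\Pi_c$ of batches, all with letter $c$. For each $A$ in turn, $\Pi_c$ writes $\mu$ at each of the $N$ places between cyclically consecutive copies of $1V1$ in queue $A$, and then erases it. A letter $jc$ of $\mu$, where $0<j<p$, is written by $j$ batches, each adding $c$. It is erased by $p-j$ further batches. Thus $\Pi_c$ has $\ell=|S_{n-1}|\,|\mu|\,pN$ edits.

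Cut $W$ into segments of length $(p-1)\ell$ and a shorter remainder. In each full segment some letter $c$ occurs at least $\ell$ times. Use $\ell$ of these occurrences to perform $\Pi_c$.

For each letter $c$, the number of remaining occurrences of $c$ in $W$ is divisible by $N$. At these occurrences perform edits with context $(1,1)$, letting $\phi$ run cyclically through $\mathbb F^{n-1}$. By $(*)$, every queue can serve them from bank $c$, which ends in its original state.

These tasks modify disjoint parts of the queues and do not change one another's contexts. So they can be interleaved in the order dictated by $W$.

Throughout the construction the queue lengths are at most $|\alpha|+N|\mu|$. Hence each edit contributes to $h_A$ a number of letters bounded independently of $W$. During each full segment, $x_A$ reads $\mu$, namely in the edit that follows the writing of $\mu$ in queue $A$. The remainder and the ending involve boundedly many edits. This gives $R$. ∎

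The occurrences of $\mu$ now let us make $z$ read the same periodic word as the other heads.

**Lemma 7.** There are a nonempty word $F$ and an integer $k\ge1$ such that $M_*$ contains the tuple in which $z$ reads $F$ and every head in $S'$ reads $F^k$.

*Proof.* Let $\pi(w)\in(\mathbb Z/N\mathbb Z)^{\mathbb F^*}$ count the letters of $w$ modulo $N$. Choose a word $\mu$ that has, for every possible value $\rho$ of $\pi$, a factorization $\mu=\mu'\beta\alpha\mu''$ with $\pi(\mu'\beta)=\rho$. Such a word is obtained by concatenating copies of $\beta\alpha$ with suitable words before each. Let $R$ be given by Lemma 6, and put $R'=R+2|\mu|+pN$.

A *piece* is a word $\alpha W\beta$ of length at most $3R'$ with $W$ balanced. For each of the finitely many pieces fix a tuple as in Lemma 6. Let $h_1,\dots,h_j$ be all the words $h_A$ that arise. Put
$$F=\alpha\,\mu\,(1h_11)\,\mu\,(1h_21)\,\mu\cdots(1h_j1)\,\mu\,s\,\beta,$$
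where $s$ is chosen with $|s|<pN$ so that $F$ is balanced.

Every factor of $F$ of length $R'$ contains $\mu$. Indeed, it contains either a displayed copy of $\mu$ or $R$ consecutive letters of some $h_i$.

We claim that $F$ is a product of pieces. Consider a balanced suffix of $F$ of the form $\alpha W\beta$, starting with $F$ itself. If it is longer than $3R'$, then its letters in positions $R'+1,\dots,2R'$ contain $\mu$. By the choice of $\mu$, we can cut there between a $\beta$ and an $\alpha$ so that the left part is balanced. The left part is a piece, and the right part is a shorter suffix of the same form. Repeating this proves the claim.

Let $q$ be a piece, with associated words $h_A$. Write $F=L_Ah_AL'_A$, where $L_A$ ends with $1$ and $L'_A$ begins with $1$. For large $i$, both $(F^iL_A)_A$ and $(L'_AF^i)_A$ lie in $\operatorname{Fr}(\Delta_{n-1})$. Put the corresponding tuples (G3) before and after the tuple for $q$. In the result, $z$ reads $q$ and all other heads read $F^{2i+1}$. Multiplying these tuples over the pieces of $F$ proves the lemma. ∎

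## 5. Separating the heads

Let $\mathcal P$ be a partition of $S_n$. For a system $M$ on $S_n$, let $M[\mathcal P]$ consist of the tuples of $M$ that are constant on each block. We regard it as a system whose heads are the blocks.

Call $M$ *$\mathcal P$-mobile* if $M\supseteq M_*$ and $M[\mathcal P]\supseteq\operatorname{Fr}(C)$ for some nonempty open convex cone $C\subseteq(0,\infty)^{\mathcal P}$. We use three facts.

**(M1)** If $M$ is $\mathcal P$-mobile, so are $M^U$ and $\widehat M$. This holds because $M_*$ and $\operatorname{Fr}(C)$ are closed under $w\mapsto w\otimes U$.

**(M2)** Let $M$ be $\mathcal P$-mobile, let $f$ be a nonempty word, and let $(s_vfs'_v)_{v\in\mathcal P}$ be framed. Then $(s_vf^{k_v}s'_v)_v\in M[\mathcal P]$ for suitable $k_v\ge1$. This holds because $C$ contains integer points with arbitrarily large coordinates in every residue class modulo $|f|$. In particular, $M[\mathcal P]$ contains turns between any two letters, and every block is jumpable. It is regular, since its drifts include $C\cap\mathbb Z^{\mathcal P}$.

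**(M3)** If $M\supseteq M_*$, the system $M[\mathcal P]$ is regular, and every block is jumpable, then $\widehat M$ is $\mathcal P$-mobile. This follows from Lemma 5.

Let $\mathcal P_0$ consist of $\{z\}$ and the pairs $\{x_A,y_A\}$. List the sets $A\in S_{n-1}$ in order of nondecreasing size. Let $\mathcal P_i$ be obtained by splitting the first $i$ pairs into singletons.

**Lemma 8.** $M_*$ simulates a $\mathcal P_0$-mobile system.

*Proof.* Take $F,k$ from Lemma 7, and put $U=F^k$ and $M=M_*^U$. Then $M\supseteq M_*$.

The tuple in which $z$ reads $1$ and all other heads read $u^k1$ lies in $M$. Indeed, $(u^k1)\otimes U$ contains $k$ disjoint factors $F^k$. Let $S'$ read these by Lemma 7, and the remaining letters by (G2). Meanwhile $z$ reads $F^k=U$.

This tuple is a turn from $1$ to $\gamma$. Products of its scalar multiples give turns between any two letters, and a drift with $z$-coordinate $1$. By (G3), all integer points of $\Delta_{n-1}\times\{0\}$ are drifts of $M[\mathcal P_0]$. Hence $M[\mathcal P_0]$ is regular.

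Each pair is jumpable by (G3): for large $j$, let it read $u^j[1\to a][b\to1]u$ while the other pairs read $u^j$. For a jump of $z$, take a turn from $1$ to $a$, let $S'$ read a run $[a\to b]$ by (G2), and take a turn from $b$ to $1$. Now apply (M3). ∎

**Lemma 9.** Every $\mathcal P_{i-1}$-mobile system simulates a $\mathcal P_i$-mobile system.

*Proof.* Write $\mathcal P=\mathcal P_{i-1}$ and $\mathcal P'=\mathcal P_i$, and let $\{x_A,y_A\}$ be the pair being split. Put
$$X=\{x_B:\emptyset\ne B\subsetneq A\},\qquad Y=\{y_B:\emptyset\ne B\subsetneq A\},$$
$$O=O([n-1]\setminus A),\qquad E=O([n]\setminus A)=O\cup Y\cup\{y_A,z\}.$$
The heads in $X\cup Y$ are singleton blocks of $\mathcal P$. The complement of $E$ is $X\cup\{x_A\}$. Each of $E$, $O$ and $S'$ is a union of blocks of $\mathcal P'$, and can read any word by (G2). (This is vacuous for $O$ if it is empty.)

Fix a word $W$ that has every two-letter word as a factor, and put $f=u\otimes W$.

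**Claim.** *If $M$ is $\mathcal P$-mobile, then $M^W[\mathcal P']$ is regular. In it, $Y\cup\{y_A\}$ and every block other than $\{y_A\}$ are jumpable.*

By (M1) and (M2), $M^W[\mathcal P]$ is regular and its blocks are jumpable. By (G2), the indicator vector of $E$ is a drift of $M^W[\mathcal P']$. Its coordinates at $x_A$ and $y_A$ differ by one, so $M^W[\mathcal P']$ is regular.

For a jump of $Y\cup\{y_A\}$ of type $(a,b)$, concatenate:

1. a turn from $1$ to $b$;
2. a run $[b\to a]$ read by $E$;
3. a run $[a\to b]$ read by $O$;
4. a run $[b\to a]$ read by $S'$;
5. a turn from $a$ to $1$.

The heads in $Y\cup\{y_A\}$ read words $[1\to a][b\to1]$, and all other heads read runs from $1$ to $1$.

It remains to find a jump of $x_A$ of type $(a,b)$. Every nonempty word $[1\to a]\otimes W$ ends with the same letter $d$. Every nonempty word $[b\to1]\otimes W$ begins with the same letter $e$. Write $f=f'f''$, where $f'$ ends with $d$ and $f''$ begins with $e$. Concatenate three tuples of $M$:

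1. the heads in $X$ read words $f^kf'$, and all others read words $[1\to a]\otimes W$;
2. $E$ reads a word $[a\to b]\otimes W$;
3. the heads in $X$ read words $f''f^k$, and all others read words $[b\to1]\otimes W$.

The first and third tuples exist in $M[\mathcal P]$ by (M2), with lengths depending on the block. The second is (G2). In the product, $x_A$ reads a word $([1\to a][b\to1])\otimes W$, and every other head reads a power of $f$. This proves the claim.

Now let $M$ be $\mathcal P$-mobile and put $M'=\widehat{M^W}$. By (M1), the claim applies to both $M$ and $M'$. We show that $y_A$ is jumpable in $(M')^W[\mathcal P']$. The lemma then follows by applying (M3) to $(M')^W$.

Fix a word $s=([1\to a][b\to1])\otimes W$. We need a tuple $w\in M'[\mathcal P']$ in which $y_A$ reads $f^ksf$ for some $k\ge1$, and all other blocks read positive powers of $f$. Such a tuple is framed. By Lemma 5 it suffices to find one that has a schedule in $M^W[\mathcal P']$.

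Let $C=C(M^W[\mathcal P'])$. For $\xi\in\mathbb R^{S_{n-1}}$, let $\tilde\xi$ have value $\xi_B$ at $x_B$ and $y_B$, and value $0$ at $z$. If $\xi\in\overline{\Delta_{n-1}}$, then $\tilde\xi\in\overline C$ by (G3), and so
$$C+\tilde\xi\subseteq C.\tag{1}$$

Take any $c_0\in C$, and apply (1) with $\xi_B=\Lambda-c_0(y_B)$ for large $\Lambda$. This shows that $C$ meets the subspace of vectors that are constant on $Y$. The intersection is an open cone in that subspace. It therefore contains an integer vector $c$, with all coordinates large, such that $c(y_A)\equiv|s|\pmod{|f|}$ and all other coordinates are divisible by $|f|$.

Put $\ell=c(y_A)$, and let $w_{y_A}$ be the word $f^ksf$ of length $\ell$. Let $r=\tilde\xi$ for $\xi=\mathbf 1-\delta_A\in\overline{\Delta_{n-1}}$. This vector is $0$ at $y_A$ and $1$ on $Y$. Consider the path with vertices
$$t_j=\frac j\ell\,c+\lambda_jr\qquad(0\le j\le\ell),$$
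where $0=\lambda_0\le\lambda_1\le\dots\le\lambda_\ell$ are chosen successively as follows.

For $0<j<\ell$, choose $\lambda_j$ so that the common $Y$-coordinate of $t_j$ is a junction of $fff\cdots$ of the same type as junction $j$ of $w_{y_A}$. This is possible because $f$ contains every two-letter word. If $Y$ is empty there is no condition. Finally choose $\lambda_\ell$ to be a multiple of $|f|$, and let $w$ be the tuple of the required form with $|w|=t_\ell$.

By (1), the edges of the path lie in $C$. The head $y_A$ is at a junction only at the vertices $t_j$ with $0<j<\ell$. At those vertices the whole jumpable set $Y\cup\{y_A\}$ is at junctions of one type. Every block other than $\{y_A\}$ is jumpable by itself. So the path is a schedule. ∎

## 6. Widening the cone

The last step uses the classical shift-and-add property of maximal-length linear recurring sequences over a finite field.

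**Lemma 10.** If $M$ is mobile for the partition of $S_n$ into singletons, then $M$ simulates $\operatorname{Fr}(\Delta_n)$.

*Proof.* Put $d=2(n-1)$ and $q=p^{2d}$. Choose a generator $\zeta$ of $\mathbb F_q^*$ with $\zeta^{(q-1)/(p-1)}=\gamma$. This is possible because generators lift along surjections of finite cyclic groups. Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F$ be the trace. For $\theta\in\mathbb F_q$, let $f_\theta$ be the word of nonzero terms of
$$\operatorname{Tr}(\theta),\ \operatorname{Tr}(\theta\zeta),\ \dots,\ \operatorname{Tr}(\theta\zeta^{q-2}).$$
Put $f=f_1$. Then $f_0$ is empty, and every other $f_\theta$ is a cyclic shift of $f$. By the choice of $\zeta$, we have $f=u\otimes W$ for a nonempty word $W$.

By (M1) and (M2), $M^W$ is regular and all its heads are jumpable. We show that
$$\mathbf 1-\delta_{v_0}\in\overline{C(M^W)}\qquad\text{for every }v_0\in S_n.\tag{2}$$
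This gives $\Delta_n\subseteq C(M^W)$, and Lemma 5 then finishes the proof.

If $v_0=\{i\}$, then (2) follows from (G2) with $T=[n]\setminus\{i\}$.

Suppose that $|v_0|\ge2$, and fix $i\in v_0$. Put $T=([n]\setminus v_0)\cup\{i\}$, a proper subset of $[n]$, and $E=O(T)$. Let $\epsilon_j$ be the unit vectors of $\mathbb F^n$. List as $\phi^1,\dots,\phi^{n-1}$ first the vectors $\epsilon_j$ with $j\notin v_0$, and then the vectors $\epsilon_i-\epsilon_j$ with $j\in v_0\setminus\{i\}$.

All the values $\phi^k(v_0)$ vanish. For $v\ne v_0$, the sequence $\phi^1(v),\dots,\phi^{n-1}(v)$ has a nonzero term. Its first nonzero term is $1$ if $v\in E$, and $-1$ if $v\notin E$.

Any $2d$ consecutive powers of $\zeta$ form a basis of $\mathbb F_q$, and the trace form is nondegenerate. So for each $v\in S_n$ there is a unique $\theta_v$ such that the values $\operatorname{Tr}(\theta_v\zeta^j)$, both for $j=0,1,\dots,d-1$ and for $j=-1,-2,\dots,-d$, are in order
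$$\phi^1(v),\ -\phi^1(v),\ \dots,\ \phi^{n-1}(v),\ -\phi^{n-1}(v).$$
By uniqueness, $\theta_v=\sum_{j\in v}\theta_{\{j\}}$. Hence $e=(f_{\theta_v})_v$ is a product of columns, and $e\in M$. Moreover $\theta_v=0$ exactly when $v=v_0$.

Put $g_v=f_{\theta_v}$ for $v\ne v_0$, and $g_{v_0}=g_{\{i\}}$. For $v\in E$, the word $g_v$ begins with the letters $1,-1$ and ends with the letters $-1,1$. For $v\notin E$, it begins and ends with $-1$. Write $f=P_vQ_v$ with $g_v=Q_vP_v$.

For $k_v\ge1$, the word $f^{k_v}P_v$ begins with $f$ and ends with $g_v$. If we remove its last letter for each $v\in E$, we obtain a framed tuple with last letter $-1$. By (M2), this tuple lies in $M$ for suitable $k_v$. Restoring the removed letters by (G2) gives $(f^{k_v}P_v)_v\in M$. Symmetrically, $(Q_vf^{k'_v})_v\in M$ for suitable $k'_v$.

Inserting $e^j$ between these two tuples shows that
$$k+k'+\mathbf 1+j(\mathbf 1-\delta_{v_0})$$
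is a drift of $M^W$ for every $j\ge0$. Dividing by $j$ and letting $j\to\infty$ gives (2). ∎

Since $M_n$ simulates $M_*$ and simulation is transitive, Lemmas 8, 9 and 10 complete the induction. This proves Theorem 4, and hence Theorem 1.

## 7. Proof of Theorem 2

### Part (a)

The passage from patterns to groups follows the method of [K] and [FL].

For large $k$, the tuple $(1^{k-|A|})_{A\in S_n}$ lies in $\operatorname{Fr}(\Delta_n)$. By Theorem 4 it lies in some $M_n^U$, so $(U^{k-|A|})_A$ is a product of columns. For each $i\in[n]$, append the columns of $c\epsilon_i$, where $c$ runs through the letters of $U$. We obtain vectors $\mathbf x_1,\dots,\mathbf x_n\in\mathbb F_p^L$ such that:

* all nonempty subset sums have the same word $U^k=(c_1,\dots,c_\ell)$;
* for each $i$ there is a coordinate $j_i$ at which $\mathbf x_i$ is nonzero and the other vectors vanish.

Put $r=\ell-1$ and $\lambda=\beth_r(\kappa)^+$, and suppose that $|G[p]|\ge\lambda$. Choose linearly independent elements $b_\eta\in G[p]$ for $\eta<\lambda$. Given a $\kappa$-colouring of $G$, colour each set $\{\eta_1<\dots<\eta_\ell\}$ by the colour of $\sum_sc_sb_{\eta_s}$.

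The Erdős–Rado theorem [ER] states that $\beth_{\ell-1}(\kappa)^+\to(\kappa^+)^\ell_\kappa$. So there is a homogeneous set of size $\kappa^+$. In it choose ordinals $\eta(j,\xi)$, for $1\le j\le L$ and $\xi<\kappa$, that increase with the lexicographic order of $(j,\xi)$. Define
$$g_{\xi,i}=\mathbf x_i(j_i)\,b_{\eta(j_i,\xi)}+\sum_{j\ne j_i}\mathbf x_i(j)\,b_{\eta(j,0)}.$$
These elements are distinct. For nonempty $A\subseteq[n]$ and any ordinals $\xi_i<\kappa$, the nonzero coefficients of $\sum_{i\in A}g_{\xi_i,i}$, in order, are the nonzero entries of $\sum_{i\in A}\mathbf x_i$. These are $c_1,\dots,c_\ell$, so all such sums have the homogeneous colour. ∎

### Part (b)

Fix $\kappa$ and a prime $p$. A function from an $\mathbb F_p$-vector space to $\mathbb F_p$ has *degree at most $d$* if it is given by a polynomial of degree at most $d$ on every finite-dimensional subspace. Call a cardinal $\lambda$ *$d$-good* if the space of dimension $\lambda$ carries functions $P_\xi$ ($\xi<\kappa$) of degree at most $d$ whose set of common zeros is exactly $\{0\}$.

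Every cardinal below a $d$-good cardinal is $d$-good. The coordinate functions on $\mathbb F_p^\kappa$ show that $2^\kappa$ is $1$-good. The next lemma is a form of the Erdős–Hajnal stepping-up argument.

**Lemma 11.** Suppose that a linear order $I$ has at least $\lambda$ initial segments and that $|I|$ is $d$-good, where $d\ge1$. Then $\lambda$ is $2d$-good.

*Proof.* Let $Z$ be a set of $\lambda$ initial segments, and fix a well-ordering $\prec$ of $I$. For $a\subsetneq b$ in $Z$, let $\partial(a,b)$ be the $\prec$-least element of $b\setminus a$. Define a quadratic map between spaces of finitely supported vectors by
$$q:\mathbb F_p^{(Z)}\to\mathbb F_p^{(I)},\qquad q(x)=\sum_{a\subsetneq b}x_ax_b\,\epsilon_{\partial(a,b)}.$$

Suppose that $x$ has support $a_0\subsetneq\dots\subsetneq a_k$ with $k\ge1$. The values $\partial(a_{j-1},a_j)$ are distinct, and $\partial(a_i,a_{i'})$ is the $\prec$-least of those with $i<j\le i'$. So the $\prec$-largest of them comes from exactly one pair in the support. Hence $q(x)\ne0$.

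If the $P_\xi$ witness that $|I|$ is $d$-good, then the functions $P_\xi\circ q$ and $x\mapsto\sum_ax_a$ witness that $\lambda$ is $2d$-good. ∎

We use the following ZFC theorem.

**Theorem (Chernikov–Shelah [CS, §2.2]).** For every infinite cardinal $\mu$ there are linear orders $I_0,\dots,I_6$ such that $|I_0|\le\mu$, $|I_6|\ge2^\mu$, and $I_j$ has at least $|I_{j+1}|$ Dedekind cuts for each $j<6$.

Six applications of Lemma 11 show that if $\mu$ is $d$-good, then $2^\mu$ is $64d$-good. Hence $\beth_{r+1}(\kappa)$ is $64^r$-good, for every prime $p$.

Now suppose that $|G_{\rm tor}|\le\beth_{r+1}(\kappa)$. For each prime $p$, choose functions $P^p_\xi$ ($\xi<\kappa$) on $G[p]$, of degree at most $64^r$, whose set of common zeros is $\{0\}$. Embed $G/G_{\rm tor}$ in a rational vector space with a fixed basis. Let $Q(g)$ be the sum of the squares of the coordinates of the image of $g$. Colour $G$ as follows, with disjoint sets of colours in the three cases.

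* The element $0$ has its own colour.
* An element $g$ of infinite order has colour $Q(g)\in\mathbb Q_{>0}$, as in [FL].
* Suppose that $g$ has finite order $m>1$. Let $p$ be the least prime factor of $m$, and let $\xi$ be least with $P^p_\xi((m/p)g)\ne0$. Then $g$ has colour $\big(m,\ \xi,\ P^p_\xi((m/p)g)\big)$.

This uses at most $\kappa$ colours. Let $n>\max(2,64^r)$, and suppose that $g_1,\dots,g_n$ are distinct and that all sums $g_A=\sum_{i\in A}g_i$ with $A\ne\emptyset$ have the same colour. This is not the colour of $0$. According to the type of the colour, put
$$H(A)=Q(g_A)\qquad\text{or}\qquad H(A)=P^p_\xi((m/p)g_A)\qquad(A\subseteq[n]).$$

In both cases $H$ is a polynomial of degree less than $n$ in the indicator vector of $A$. Therefore $\sum_{A\subseteq[n]}(-1)^{|A|}H(A)=0$. But $H(\emptyset)=0$, and $H$ has a constant nonzero value $h$ on the nonempty sets. So the same sum equals $-h$, a contradiction. ∎

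## References

[CF] L. Carlucci and D. Fernández-Bretón, *The adjacent Hindman's theorem for uncountable groups*, arXiv:2008.05821.

[CS] A. Chernikov and S. Shelah, *On the number of Dedekind cuts and two-cardinal models of dependent theories*, J. Inst. Math. Jussieu 15 (2016); arXiv:1308.3099.

[ER] P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. 62 (1956), 427–489.

[FL] D. Fernández-Bretón and S. H. Lee, *Hindman-like theorems with uncountably many colours and finite monochromatic sets*, Proc. Amer. Math. Soc. 148 (2020), 3099–3112; arXiv:1801.09179.

[FSV] D. Fernández-Bretón, E. Sarmiento and G. Vera, *Owings-like theorems for infinitely many colours or finite monochromatic sets*, arXiv:2402.13124.

[K] P. Komjáth, *A Ramsey statement for infinite groups*, Combinatorica 38 (2018), 1017–1020.

[LW] I. Leader and K. Williams, *Monochromatic sumsets in countable colourings of abelian groups*, arXiv:2407.03938.
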